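\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HN}{\mathbb{H}(N)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bulk universality and $k$-wise independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that bulk universality for $N\times N$ Hermitian Wigner matrices requires independence of order $N$. It holds when the entries are $k$-wise independent and $k/N\to\infty$, and it can fail throughout the bulk for Gaussian entries that are $cN$-wise independent. When $k\leq N^{1-\eps}$, every point process, including $\mathrm{Sine}_\beta$ for each $\beta$, occurs as a bulk limit.
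\end{abstract}
\maketitle

\section{Introduction}
Let $\HN$ be the space of $N\times N$ Hermitian matrices, with the $N^2$ real coordinates
\begin{equation}\label{e:coords}
M_{ii},\qquad \sqrt2\,\mathrm{Re}\,M_{ij},\qquad \sqrt2\,\mathrm{Im}\,M_{ij}\qquad (i<j).
\end{equation}
Fix a sub-Gaussian probability measure $\mu$ on $\R$ with mean zero and variance one. We call a random $M\in\HN$ a \emph{$k$-Wigner matrix} if each coordinate has law $\mu$ and any $k$ coordinates are independent. Write $\lambda_1,\ldots,\lambda_N$ for the eigenvalues of $M/\sqrt N$ and $\rho(E)=\frac1{2\pi}\sqrt{4-E^2}$. The spectrum near an energy $E\in(-2,2)$ is described by the point process
\begin{equation}\label{e:local}
\xi_{N,E}=\sum_{i=1}^N\delta_{y_i},\qquad y_i=N\rho(E)(\lambda_i-E).
\end{equation}
Bulk universality at $E$ means that for every $m$ and every $g\in C_c(\R^m)$
\begin{equation}\label{e:sine}
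\lim_{N\to\infty}\E\sum_{i_1,\ldots,i_m\text{ distinct}}g(y_{i_1},\ldots,y_{i_m})
=\int g(y)\det\left[\frac{\sin\pi(y_a-y_b)}{\pi(y_a-y_b)}\right]_{a,b=1}^m dy.
\end{equation}

For fully independent entries, \eqref{e:sine} is the Wigner--Dyson--Mehta conjecture. It was proved in a series of works that includes \cite{BEYY,EPRSY,TV}. Independence has since been relaxed in two directions. Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK}, Che \cite{Che}, and Erd\H{o}s, Kr\"uger and Schr\"oder \cite{EKS} proved bulk universality when the dependence between entries decays with their distance in the matrix. A $k$-Wigner matrix need not have any such decay. Soloveychik, Xiang and Tarokh \cite{SXT} studied $k$-wise independent sign matrices, which can be generated from few random bits, and obtained the semicircle law. This is a statement on the global scale, and it does not resolve individual spacings.

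There are also many matrix models with other local statistics. The tridiagonal ensembles of Dumitriu and Edelman \cite{DE} have as their bulk limit the $\mathrm{Sine}_\beta$ process of Valk\'o and Vir\'ag \cite{VV}. Lagarias and Rodgers \cite{LR} and Tao \cite{Tao} found lattice-valued models that agree with the sine process, or with Haar unitary matrices, on all statistics of low frequency. These constructions prescribe the spectrum and do not provide independence of the entries.

We ask how large $k$ must be in order to force \eqref{e:sine}. To our knowledge neither a nontrivial upper bound nor a growing lower bound has been published. We prove that the answer is of order $N$, the square root of the number of entries. The one range that we do not decide is $cN<k\leq CN$, with $c$ a small absolute constant and $C$ fixed.

The upper bound is a short Fourier argument. The lower bound has two steps. We first change the spectrum of a Gaussian matrix while keeping its eigenvectors and its moments up to a high degree. Acting only in the directions normal to the isospectral orbits is also how Huang, Inauen and Menon \cite{HIM} realize general $\beta$ in Hermitian matrices. We then turn matching moments into exact independence. For random bits, such corrections go back to Alon, Goldreich and Mansour \cite{AGM}, and O'Donnell and Zhao \cite{OZ} obtained sharp bounds by duality and hypercontractivity. We use their method. It needs an error that is exponentially small in $k$, uniformly over arbitrarily rough functions of continuous entries. The main new estimate is that invariance under conjugation supplies such a bound.

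\section{Statement of results}
\subsection{The threshold}
\begin{theorem}\label{t:upper}
Assume $k_N/N\to\infty$. Every sequence of $k_N$-Wigner matrices satisfies \eqref{e:sine} at every $E\in(-2,2)$.
\end{theorem}

Below a constant multiple of $N$ this is false, even after averaging the energy over an interval of fixed length.

\begin{theorem}\label{t:lower}
There are constants $c_0,b>0$ and $\lfloor c_0N\rfloor$-Wigner matrices with standard Gaussian coordinates such that for all $\psi\in C_c^\infty(-2,2)$ and $g\in C_c^\infty(\R)$
\begin{multline}\label{e:modulated}
\lim_{N\to\infty}\frac1N\,\E\sum_{i\neq j}\psi(\lambda_i)\,g\big(N(\lambda_j-\lambda_i)\big)\\
=\iint\psi(E)g(u)\left(1+\frac{\cos bu}{8}\right)\left(\rho(E)^2-\frac{\sin^2(\pi\rho(E)u)}{\pi^2u^2}\right)du\,dE.
\end{multline}
\end{theorem}

For independent entries the factor $1+\frac18\cos bu$ is absent. With slightly less independence, no restriction on the local limit remains.

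\begin{theorem}\label{t:any}
Fix $\eps>0$, $E\in(-2,2)$ and a locally finite point process $\xi$ on $\R$. There are $\lceil N^{1-\eps}\rceil$-Wigner matrices with standard Gaussian coordinates for which $\xi_{N,E}$ converges to $\xi$ in law, in the vague topology.
\end{theorem}

For example, $\xi$ may be $\mathrm{Sine}_\beta$ for any $\beta>0$, a Poisson process, or a lattice.

\subsection{From moments to independence}
The coordinates \eqref{e:coords} are orthonormal for the Frobenius norm $|M|^2=\Tr M^2$. Let $\gamma$ be the standard Gaussian measure on $\HN$, that is, the law of the GUE. Let $G$ have law $\gamma$, and let
\[
P_tg(M)=\E\, g\big(e^{-t}M+\sqrt{1-e^{-2t}}\,G\big)
\]
be the Ornstein--Uhlenbeck semigroup. Write $M^\circ$ for the traceless part of $M$. A function on $\HN$ is \emph{invariant} if it is unchanged by unitary conjugation. We say that a probability density $F\in L^2(\gamma)$ \emph{matches moments to order $D$} if
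\begin{equation}\label{e:match}
\int u(\Tr M)\,p(M^\circ)\,(F-1)\,d\gamma=0
\end{equation}
for all bounded measurable $u$ and all polynomials $p$ of degree at most $D$.

\begin{theorem}\label{t:repair}
There are constants $c_0,C_0>0$ such that the following holds for large $N$. Let $1\leq k\leq c_0N$ and $D\geq k$ be integers and let $t\geq N^{-6}$. If $F$ is invariant and matches moments to order $D$, there is a probability density $F'$ such that $F'\gamma$ is the law of a $k$-Wigner matrix with standard Gaussian coordinates, and
\begin{equation}\label{e:repair}
\|F'-P_tF\|_{L^1(\gamma)}\leq 4\|F\|_{L^2(\gamma)}^{3/2}\left(\sqrt D\,\Big(\frac{C_0k}{D}\Big)^{k}+e^{-c_0N^2}\right).
\end{equation}
\end{theorem}

Invariance is essential here. A density that depends on one entry may match any number of moments and still be far from $1$. An invariant function of high degree, on the other hand, cannot be concentrated on a few entries, because a Haar conjugate of a traceless matrix is spread over many entries with overwhelming probability.

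\subsection{Results used in the proofs}
We rely on the following published facts.
\begin{enumerate}
\item[(a)] For independent coordinates with law $\mu$, \eqref{e:sine} holds uniformly for $E$ in compact subsets of $(-2,2)$ \cite{BEYY}.
\item[(b)] For the GUE and any $\tau>0$, with probability tending to one, every interval $J\subset(-2,2)$ contains $N\int_J\rho+O(N^\tau)$ of the $\lambda_i$ \cite{EYY}.
\item[(c)] The two-point function $R_2$ of the $\lambda_i$ for the GUE satisfies
\[
N^{-2}R_2(E,E+u/N)\to\rho(E)^2-\frac{\sin^2(\pi\rho(E)u)}{\pi^2u^2}
\]
locally uniformly on $(-2,2)\times\R$ \cite{AGZ}.
\item[(d)] A polynomial $q$ of degree at most $n$ in independent uniform signs, or in independent standard Gaussians, satisfies $\|q\|_4\leq3^{n/2}\|q\|_2$ \cite{OD}. By H\"older's inequality, $\|q\|_2\leq3^n\|q\|_1$.
\end{enumerate}

\section{Proofs}
We prove Theorem~\ref{t:repair} first, and then Theorems~\ref{t:upper}--\ref{t:any}. Throughout, $N$ is large, and $c,C$ denote positive constants that do not depend on $N,k,D,d$ or $r$.

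Let $(x_e)_{e\in\mathcal E}$ be the off-diagonal coordinates in \eqref{e:coords}. For $S\subset\mathcal E$, let $\Pi_S$ be the orthogonal projection of the traceless matrices that sets $x_e=0$ for $e\notin S$ and keeps the diagonal. We write $dU$ for Haar probability measure on $U(N)$.

\begin{lemma}\label{l:spread}
There are constants $c_1,C_1>0$ such that a uniformly random $S\subset\mathcal E$ has the following property with probability at least $1-e^{-c_1N^2}$. For every traceless $X\in\HN$ with $|X|=1$, every $d\geq1$ and every integer $1\leq r\leq N/40$,
\begin{equation}\label{e:spread}
\int|\Pi_S(UXU^*)|^d\,dU\leq\Big(\frac{C_1r}{d}\Big)^r.
\end{equation}
\end{lemma}

\begin{proof}
We use two elementary bounds. Let $Z$ be the squared norm of $a$ coordinates of a uniform unit vector in $\C^n$, where $N/20\leq a\leq n\leq N$. Then $Z$ has a Beta$(a,n-a)$ law, so
\begin{equation}\label{e:beta}
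\E Z^{-r}=\prod_{j=1}^r\frac{n-j}{a-j}\leq40^r.
\end{equation}
Next, for constants $w_j\geq0$ and positive random variables $Z_j$ with any joint law, convexity gives
\begin{equation}\label{e:jensen}
\E\Big(\sum_jw_jZ_j\Big)^{-r}\leq\Big(\sum_jw_j\Big)^{-r}\max_j\E Z_j^{-r}.
\end{equation}

Put $m=\lfloor N/2\rfloor$ and $m'=N-m$, and consider the $m\times m'$ block of positions $i\leq m<j$. Call a position free if neither of its two coordinates lies in $S$. The positions are free independently with probability $1/4$. Call a column of the block good if it has at least $m/8$ free positions. By Hoeffding's inequality a column fails to be good with probability at most $e^{-m/32}$. Hence at least $m'/2$ columns are good, except with probability $2^{m'}e^{-mm'/64}\leq e^{-c_1N^2}$. Fix such an $S$.

We may assume $X=\diag(s_1,\ldots,s_N)$. Let $Y=UXU^*$, and let $B$ be the above block of $Y$. With $Q=U^*\diag(I_m,0)U$,
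\[
|B|^2=\Tr\big(QX(1-Q)X\big)=\frac12\sum_{i,j}(s_i-s_j)^2|Q_{ij}|^2.
\]
Let $\bar s$ be a median of the $s_i$. For each $i$ there is a set $J_i\not\ni i$ of at least $N/2-1$ indices $j$ with $|s_i-s_j|\geq|s_i-\bar s|$. Thus
\[
|B|^2\geq\frac12\sum_i(s_i-\bar s)^2Z_i,\qquad Z_i=\sum_{j\in J_i}|Q_{ij}|^2,
\]
and $\sum_i(s_i-\bar s)^2\geq1$ because $X$ is traceless. The vector $(Q_{ij})_{j\neq i}$ has squared length $Q_{ii}(1-Q_{ii})$, and its direction is uniform and independent of $Q_{ii}$. So $Z_i=Q_{ii}(1-Q_{ii})Z_i'$ with $Z_i'$ independent of $Q_{ii}$. Each of $Z_i'$, $Q_{ii}$ and $1-Q_{ii}$ satisfies \eqref{e:beta}, and one of the last two is at least $1/2$. Therefore $\E Z_i^{-r}\leq C^r$, and \eqref{e:jensen} yields $\E|B|^{-2r}\leq C^r$.

The block $B$ has the same law as $VBW$, where $V\in U(m)$ and $W\in U(m')$ are Haar distributed and $B,V,W$ are independent. Let $T$ be the sum of the squared norms of the good columns of $BW$. Applying \eqref{e:beta} and \eqref{e:jensen} to the rows gives $\E[T^{-r}\mid B]\leq40^r|B|^{-2r}$. Let $T'$ be the sum of $|(VBW)_{ij}|^2$ over the free positions in good columns. Applying the same bounds to the columns gives $\E[(T')^{-r}\mid B,W]\leq40^rT^{-r}$.

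Since $\Pi_S$ deletes all free positions, we conclude that $Z=1-|\Pi_SY|^2$ satisfies $\E Z^{-r}\leq C^r$. Finally, $|\Pi_SY|^d\leq e^{-dZ/2}\leq(2r/d)^rZ^{-r}$.
\end{proof}

Under $\gamma$, the trace and $M^\circ$ are independent. Every $f\in L^2(\gamma)$ therefore has an orthogonal decomposition $f=\sum_{d\geq0}f_d$, where $f_d$ lies in the $d$-th Wiener chaos of $M^\circ$ for each value of the trace. If $f$ is invariant, so is each $f_d$.

\begin{lemma}\label{l:contract}
Let $f=f_d$ be invariant, with $d\geq1$, and let $1\leq r\leq N/40$ be an integer. Averaging over a uniformly random $S\subset\mathcal E$,
\[
\E_S\big\|\E_\gamma[f\mid\diag M,\,x_S]\big\|_2^2\leq\kappa_d\|f\|_2^2,\qquad
\kappa_d=\Big(\frac{C_1r}{d}\Big)^r+e^{-c_1N^2}.
\]
\end{lemma}

\begin{proof}
Fix the value of the trace and a set $S$ that satisfies \eqref{e:spread}. Identify the $d$-th chaos with the $d$-th symmetric tensor power of the traceless matrices. The conditional expectation is then $\Pi_S^{\otimes d}$. Put $\Pi_{S,U}X=U^*\Pi_S(UXU^*)U$. By invariance,
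\[
\|\Pi_S^{\otimes d}f\|^2=\langle f,Af\rangle,\qquad A=\int\Pi_{S,U}^{\otimes d}\,dU.
\]
Let $U_1,\ldots,U_n$ be independent Haar unitaries and let $|X|=1$. Applying \eqref{e:spread} conditionally $n$ times, we find
\[
\|A^nX^{\otimes d}\|\leq\E\,|\Pi_{S,U_n}\cdots\Pi_{S,U_1}X|^d\leq(C_1r/d)^{rn}.
\]
The tensors $X^{\otimes d}$ span the symmetric power, which has finite dimension. Letting $n\to\infty$ shows that the spectral radius of $A$ is at most $(C_1r/d)^r$. As $A$ is symmetric, the same bound holds for its norm. The remaining sets $S$ contribute at most $e^{-c_1N^2}\|f\|_2^2$.
\end{proof}

Let $\phi_j$ be the Legendre polynomials, orthonormal for the uniform probability measure on $[-1,1]$. They satisfy $\phi_j^2\leq2j+1$ on this interval. A square integrable function $f$ on the cube $[-1,1]^{\mathcal E}$ has an expansion $f=\sum_\ell\hat f_\ell\,\phi_\ell$, where $\phi_\ell(z)=\prod_e\phi_{\ell_e}(z_e)$. Define
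\[
\mathcal N(f)^2=\sum_{|\supp\ell|\leq k}\hat f_\ell^{\,2}\prod_e(1+\ell_e)^4.
\]

\begin{lemma}\label{l:dual}
Let $p$ be a sum of bounded measurable functions on the cube, each depending on at most $k$ coordinates. Then $|\E fp|\leq6^k\mathcal N(f)\,\E|p|$ for the uniform measure.
\end{lemma}

\begin{proof}
Let $z^+,z^-$ be independent uniform points of the cube, and let $\sigma\in\{\pm1\}^{\mathcal E}$ be independent uniform signs. The point $z^\sigma=(z_e^{\sigma_e})_e$ is again uniform, and
\[
p(z^\sigma)=\sum_{|S|\leq k}b_S(z^+,z^-)\prod_{e\in S}\sigma_e,\qquad
b_S=\E_\sigma\Big[p(z^\sigma)\prod_{e\in S}\sigma_e\Big].
\]
Applying (d) in $\sigma$ gives $\E(\sum_Sb_S^2)^{1/2}\leq3^k\E|p|$.

Put $f^S=\sum_{\supp\ell=S}\hat f_\ell\phi_\ell$. This function has mean zero in each coordinate of $S$. Hence, for fixed $\sigma$, the expectation of $p(z^\sigma)f^S(z^+)$ vanishes unless $\sigma=1$ on $S$. It follows that $\E[b_Sf^S(z^+)]=2^{-|S|}\E[pf^S]$, and so
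\[
\E fp=\sum_{|S|\leq k}\E[pf^S]=\E\sum_{|S|\leq k}2^{|S|}b_S\,f^S(z^+).
\]
Since $\sum_{j\geq1}(2j+1)(1+j)^{-4}<1$, the Cauchy--Schwarz inequality gives the pointwise bound $\sum_{|S|\leq k}(f^S)^2\leq\mathcal N(f)^2$. A second application, to the sum over $S$, completes the proof.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:repair}):]
Let $M$ have law $\gamma$. For each $e\in\mathcal E$ take two further independent standard Gaussians $x_e',x_e''$, and put $R_e=|(x_e,x_e',x_e'')|$. Let $\mathcal B$ be the $\sigma$-field generated by $\diag M$ and all the $R_e$. By Archimedes' theorem, given $\mathcal B$ the variables $z_e=x_e/R_e$ are independent and uniform on $[-1,1]$. For $f\in L^2(\gamma)$ we form $\hat f_\ell$ and $\mathcal N(f)$ in the variables $z_e$. They are $\mathcal B$-measurable random variables.

Suppose $u(x_e)$ has mean zero. By symmetry, $\E[u(x_e)\mid R_e]$ equals the conditional expectation of $\frac13(u(x_e)+u(x_e')+u(x_e''))$, so its squared norm is at most $\frac13\|u\|_2^2$ (compare \cite{DKS}). Let $K_e$ be the operator on $L^2(x_e)$ with quadratic form $\|\E[u\mid R_e]\|_2^2$, and let $E_e$ be integration in $x_e$. Since $K_e$ fixes constants, we have shown that
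\[
0\leq\tfrac14I+\tfrac34K_e\leq\tfrac12I+\tfrac12E_e.
\]
Taking the tensor product over $e$, with the diagonal as a parameter, gives
\begin{equation}\label{e:tensor}
\E\sum_\ell4^{-|\supp\ell|}\hat f_\ell^{\,2}\leq\E_S\big\|\E_\gamma[f\mid\diag M,\,x_S]\big\|_2^2 .
\end{equation}

Now take $f=P_tF-1$. It is invariant. By \eqref{e:match}, $f_d=0$ for $d\leq D$, and $\|f_d\|_2\leq e^{-td}\|F\|_2$ for all $d$. For a fixed diagonal, $f_d$ is a polynomial of degree at most $d$ in the $x_e$. Hence only indices with $\sum_e\ell_e\leq d$ occur in its Legendre expansion. If also $|\supp\ell|\leq k$, the inequality of arithmetic and geometric means gives $\prod_e(1+\ell_e)\leq(1+d/k)^k$. By \eqref{e:tensor} and Lemma~\ref{l:contract},
\[
\E\,\mathcal N(f_d)^2\leq4^k(1+d/k)^{4k}\kappa_d\,e^{-2td}\|F\|_2^2 .
\]
We choose $r=8k$, which is allowed if $c_0\leq1/320$. Define $\eta\geq0$ by $\eta^2=6^k\|\mathcal N(f)\|_2$. The triangle inequality gives
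\begin{align*}
\eta^2&\leq12^k\|F\|_2\sum_{d>D}\Big(\frac{2d}k\Big)^{2k}\left[\Big(\frac{8C_1k}{d}\Big)^{4k}+e^{-c_1N^2/2}e^{-td}\right]\\
&\leq\|F\|_2\left[D\Big(\frac{C_0k}D\Big)^{2k}+e^{-2c_0N^2}\right]
\end{align*}
for suitable $c_0$ and $C_0$. Here we used $\sum_{d>D}d^{-2k}\leq D^{1-2k}$ and $\sum_dd^{2k}e^{-td}\leq N^{CN}$.

Let $\Omega\in\mathcal B$ be the event $6^k\mathcal N(f)\leq\eta$. By Chebyshev's inequality, $\Prob(\Omega^c)\leq\eta^2$. Let $\mathcal V\subset L^1(\gamma)$ be the span of the bounded functions of $(\diag M,x_S)$ with $|S|\leq k$. Lemma~\ref{l:dual}, applied conditionally on $\mathcal B$, shows that
\[
|\E[\mathbf 1_\Omega fp]|\leq\eta\|p\|_1,\qquad p\in\mathcal V.
\]
By the Hahn--Banach theorem there is a function $h$ on $\HN$ with $|h|\leq\eta$ such that $\E[hp]=\E[\mathbf 1_\Omega fp]$ for all $p\in\mathcal V$. Put $\chi=\Prob(\Omega\mid M)$ and
\[
F'=1+\frac{\chi f-h}{1+\eta}.
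\]
Since $f\geq-1$ and $0\leq\chi\leq1$, we have $F'\geq0$. Moreover $\int pF'\,d\gamma=\int p\,d\gamma$ for all $p\in\mathcal V$. Thus $F'\gamma$ is a probability measure under which any $k$ coordinates are independent standard Gaussians. Finally,
\[
\|F'-P_tF\|_1\leq\E[\mathbf 1_{\Omega^c}|f|]+\eta+\eta\|f\|_1\leq\eta\|F\|_2+3\eta\leq4\eta\|F\|_2,
\]
which gives \eqref{e:repair}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:upper}):]
Let $H=M/\sqrt N$, and let $\tilde H$ be defined in the same way with independent coordinates. Polynomials of degree at most $k_N$ have the same expectation for $H$ and $\tilde H$. Choose an even $q\leq k_N$ with $q/N\to\infty$. The usual net argument for sub-Gaussian entries bounds the operator norm by $\Prob(\|\tilde H\|>u)\leq e^{-cNu^2}$ for $u\geq C$. Hence
\[
\E\|H\|^q\leq\E\Tr H^q=\E\Tr\tilde H^q\leq N\big(C\sqrt{q/N}\big)^q.
\]

Fix $m$ and $L$, and let $|s_1|,\ldots,|s_m|\leq L$. We have $\prod_j\Tr e^{is_jNH}=\Tr e^{iK}$, where $K$ is a Hermitian operator on $(\C^N)^{\otimes m}$ that is linear in $H$ and satisfies $\|K\|\leq mLN\|H\|$. Expand $e^{iK}$ to order $q-1$. The remainder has norm at most $\|K\|^q/q!$, so
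\[
\Big|\E\prod_j\Tr e^{is_jNH}-\E\prod_j\Tr e^{is_jN\tilde H}\Big|
\leq2N^{m+1}\big(CmL\sqrt{N/q}\big)^q\longrightarrow0.
\]
Put $X_E(g)=\Tr g(N(H-E))$ and define $\tilde X_E(g)$ likewise. By Fourier inversion,
\begin{equation}\label{e:compare}
\E\prod_{j=1}^mX_E(g_j)-\E\prod_{j=1}^m\tilde X_E(g_j)\longrightarrow0
\end{equation}
uniformly in $E$, whenever the $g_j$ are Schwartz functions with compactly supported Fourier transforms.

By (a), the number of eigenvalues of $\tilde H$ in an interval of length $1/N$ has bounded moments, locally uniformly in the bulk. Sum over such intervals near $E$, and use that there are at most $N$ other eigenvalues. This gives
\begin{equation}\label{e:tight}
\|\tilde X_E(g)\|_{L^m}\leq C\sup_x(1+x^2)|g(x)|
\end{equation}
locally uniformly in $E\in(-2,2)$. Now use \eqref{e:compare} with all $g_j$ equal to an admissible function that dominates $\mathbf 1_{[0,1]}$. It shows that the eigenvalue counts of $H$ have bounded moments as well. So \eqref{e:tight} also holds for $X_E$.

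By density, \eqref{e:compare} extends at each bulk energy to all $g_j\in C_c^\infty(\R)$. Inclusion--exclusion over coinciding indices, together with (a), now gives \eqref{e:sine} for products of such functions. The general case follows by uniform approximation.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:lower}):]
Let $c_0$ be as in Theorem~\ref{t:repair} and $k=\lfloor c_0N\rfloor$. Let $D=AN$, where the integer $A$ is so large that $(C_0k/D)^k\leq4^{-N}$ for large $N$. Put $n=(A+2)N$, $b=\sqrt{10(A+2)}$ and $\omega=b\sqrt N$, so that $\omega^2=10n$.

Let $s$ be a standard Gaussian. The projection of $e^{i\omega s}$ onto the polynomials of degree at most $n$ has squared norm
\[
e^{-\omega^2}\sum_{j\leq n}\frac{\omega^{2j}}{j!}\leq e^{-10n}(10e)^n.
\]
By (d), $|\E[q(s)\cos\omega s]|\leq e^{-2n}\E|q(s)|$ for all such polynomials $q$. The Hahn--Banach theorem gives a function $h$ with $|h|\leq e^{-2n}$ such that $\varphi(s)=\frac12(\cos\omega s-h(s))$ is orthogonal to all of them. Define
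\[
F_0(M)=\prod_{i=1}^N\big(1+\varphi(s_i)\big),\qquad s_i=\sqrt N\lambda_i .
\]
Then $F_0$ is invariant and $0\leq F_0\leq2^N$.

Under $\gamma$ the $s_i$ have density proportional to $\prod_{i<j}(s_i-s_j)^2\prod_ie^{-s_i^2/2}$. The average over conjugation of a polynomial of degree at most $D$ in $M$ is a polynomial of degree at most $D$ in the $s_i$. Its product with the squared Vandermonde determinant has degree at most $n$ in each $s_i$. When we expand $F_0$, every term that contains a factor $\varphi(s_i)$ therefore integrates to zero. Hence $F_0\gamma$ is a probability measure with the same moments as $\gamma$ up to degree $D$. Integrating out only $N-2$ of the eigenvalues shows in the same way that its two-point function is
\[
\big(1+\varphi(\sqrt Nx)\big)\big(1+\varphi(\sqrt Ny)\big)R_2(x,y).
\]
At $(x,y)=(E,E+u/N)$ the prefactor is $(1+\frac12\cos bNE)(1+\frac12\cos(bNE+bu))+o(1)$. By (c) and the Riemann--Lebesgue lemma, \eqref{e:modulated} holds for $F_0\gamma$.

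Let $F=\E_\gamma[F_0\mid M^\circ]$. This density is invariant, matches moments to order $D$, and satisfies $\|F\|_2^2\leq2^N$. Theorem~\ref{t:repair} with $t=N^{-6}$ gives a $k$-Wigner density $F'$ with $\|F'-P_tF\|_1\leq2^{-N}$.

It remains to follow the statistic $T=\frac1N\sum_{i\neq j}\psi(\lambda_i)g(N(\lambda_j-\lambda_i))$ from $F_0$ to $F'$. Note that $|T|\leq CN$. Passing from $F_0$ to $F$ resamples the trace. This shifts all $\lambda_i$ by a common amount $\sigma$ with $\E\sigma^2=2N^{-2}$. The event $|\sigma|>N^{-1/4}$ contributes $O(N^{-1/2})$ to the change in $\E T$. On its complement only the factor $\psi$ changes, by $O(N^{-1/4})$, and the formula for the two-point function bounds the contribution by $O(N^{-1/4})$.

Passing from $F$ to $P_tF$ moves $M/\sqrt N$ by $O(\sqrt{tN})$ in expected Frobenius norm. Since $T$ is $CN^2$-Lipschitz, $\E T$ changes by $O(N^{-1/2})$. The last step changes $\E T$ by $O(N2^{-N})$. Thus \eqref{e:modulated} holds for $F'\gamma$.
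\end{proof}

The constant $A$ in the construction of $F_0$ may be taken as large as we wish. So the condition $k_N/N\to\infty$ cannot be weakened if one assumes only that moments of degree at most $k_N$ are those of independent entries, which is all that the proof of Theorem~\ref{t:upper} uses.

For Theorem~\ref{t:any} we move a few eigenvalues and let the others compensate. The next lemma bounds the cost.

\begin{lemma}\label{l:sample}
Fix $a,c>0$ and let $I=[E-a,E+a]$. There is a constant $C$ with the following property. Suppose $D\geq1$, $Dh\leq1/C$, and every subinterval of $I$ of length $h$ contains at least $cNh$ points of a finite family $(w_i)$. Then every real polynomial $q$ of degree at most $D$ satisfies
\[
q(x)^2\leq\frac{CD}N\sum_iq(w_i)^2\qquad\text{for }|x-E|\leq D^{-1/2}.
\]
\end{lemma}

\begin{proof}
Assume $E=0$. Let $\alpha^2=6D/a^2$ and $Q(y)=q(y)e^{-\alpha^2y^2/2}$. The function $Q$ is a combination of the first $D+1$ eigenfunctions of a harmonic oscillator. Thus, in $L^2(\R)$,
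\[
\|Q'\|^2+\alpha^4\|yQ\|^2\leq\alpha^2(2D+1)\|Q\|^2 .
\]
It follows that $\|Q'\|\leq CD\|Q\|$ and $\int_IQ^2\geq\frac12\|Q\|^2$. Divide $I$ into intervals $J$ of length between $h$ and $2h$. For $w_i\in J$ we have $\int_JQ^2\leq4hQ(w_i)^2+8h^2\int_J(Q')^2$. Averaging over the points in $J$ and summing over $J$ gives
\[
\tfrac12\|Q\|^2\leq\frac CN\sum_iq(w_i)^2+Ch^2D^2\|Q\|^2 .
\]
The last term can be absorbed on the left. Finally, $Q(x)^2\leq\|Q\|\|Q'\|\leq CD\|Q\|^2$, and $q(x)^2\leq e^{6/a^2}Q(x)^2$ when $|x|\leq D^{-1/2}$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:any}):]
We may assume $\eps\leq1/10$. Set
\[
k=\lceil N^{1-\eps}\rceil,\qquad D=\lceil N^{1-\eps/2}\rceil,\qquad\tau=\eps/20,\qquad t=N^{-9/5}.
\]
Write a GUE matrix as $M=\sqrt N\,U\diag(\lambda)U^*$, where $U$ is Haar distributed and $U,\lambda,\xi$ are independent. Choose $L_N\to\infty$ with $L_N\leq N^\tau$, so slowly that $\xi([-L_N,L_N])\leq N^\tau$ with probability tending to one. We define a new spectrum $\lambda'$ on the event that this bound and (b) both hold. Off that event we put $\lambda'=\lambda$.

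Call $i$ active if $|\lambda_i-E|\leq N^{2\tau-1}$, and passive otherwise. The number of active indices lies between $cN^{2\tau}$ and $CN^{2\tau}$. For each point $y$ of $\xi$ in $[-L_N,L_N]$, counted with multiplicity, send one active eigenvalue to $E+y/(N\rho(E))$. Send the other active eigenvalues to $E+N^{2\tau-1}$. Let these motions take place at constant velocities $v_j$ during one unit of time. Then $\sum_j|v_j|\leq CN^{4\tau-1}$.

At the same time, move the passive eigenvalues with the velocity vector of least Euclidean norm that satisfies, at the current positions,
\begin{equation}\label{e:constraint}
\sum_{i\text{ passive}}v_i\,q(\lambda_i)=-\sum_{j\text{ active}}v_j\,q(\lambda_j)\qquad\text{whenever }\deg q<D.
\end{equation}
Fix a closed interval $I\subset(-2,2)$ centered at $E$. As long as each passive eigenvalue is within $1/N$ of its starting point, (b) shows that the passive eigenvalues satisfy the hypothesis of Lemma~\ref{l:sample} with $h=N^{3\tau-1}$. In particular, evaluation at these points is injective on polynomials of degree less than $D$. So \eqref{e:constraint} is solvable, and its least solution depends smoothly on the positions. By duality and Lemma~\ref{l:sample}, this solution has norm at most
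\[
C\sqrt{D/N}\,N^{4\tau-1}\leq CN^{-1-\eps/20}.
\]
Hence the motion exists up to time one, and the passive eigenvalues move by $o(1/N)$. Let $\lambda'$ be the final positions and $M'=\sqrt N\,U\diag(\lambda')U^*$. The process \eqref{e:local} of $M'$ agrees with $\xi$ on any fixed interval with probability tending to one. By \eqref{e:constraint} and the bounds on the velocities, we always have
\begin{equation}\label{e:preserved}
\Tr(M')^j=\Tr M^j\quad(1\leq j\leq D),\qquad|M'-M|^2\leq\delta^2:=CN^{6\tau-1}.
\end{equation}

Let $F$ be the density with respect to $\gamma$ of $e^{-t}M'+\sqrt{1-e^{-2t}}\,G$, with $G$ independent of $M'$. It is invariant. The average over conjugation of a polynomial of degree at most $D$ is a polynomial in the first $D$ power sums of the eigenvalues. So by \eqref{e:preserved} the test functions in \eqref{e:match} have the same expectation at $M'$ and at $M$. Since $P_t$ preserves this class of functions, $F$ matches moments to order $D$.

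The Cameron--Martin formula and the Cauchy--Schwarz inequality give Wang's Harnack inequality \cite{Wang},
\[
|P_tg(M')|\leq e^{\delta^2/4t}\big(P_t(g^2)(M)\big)^{1/2}.
\]
Taking expectations shows that $|\int gF\,d\gamma|\leq e^{\delta^2/4t}\|g\|_2$. Therefore
\[
\log\|F\|_2\leq CN^{4/5+6\tau}=o(k).
\]
As $k/D\to0$, Theorem~\ref{t:repair} provides a $k$-Wigner law at total variation distance $o(1)$ from $(P_tF)\gamma$.

It remains to check that smoothing does not change the local process. A matrix with law $(P_tF)\gamma$, divided by $\sqrt N$, has the spectrum of
\[
H=\Lambda+\sigma G/\sqrt N,\qquad\Lambda=e^{-2t}\diag(\lambda'),\qquad\sigma=\sqrt{1-e^{-4t}}\leq2N^{-9/10}.
\]
Call $i$ near if $|\Lambda_{ii}-E|\leq N^{-1/2}$, and far otherwise. With probability tending to one there are at most $C\sqrt N$ near indices, $\|G\|\leq3\sqrt N$, and the near block of $G$ has norm at most $CN^{1/4}$.

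Fix $L$ and let $|x-E|\leq L/N$. The far block of $H-x$ has the same inertia as the far block of $\Lambda-x$, and its inverse has norm at most $2\sqrt N$. Its Schur complement therefore differs from the near block of $\Lambda-x$ by a matrix of norm at most
\[
C\big(\sigma N^{-1/4}+\sigma^2N^{1/2}\big)=o(1/N).
\]
Inertia is additive under Schur complements, and $t=o(1/N)$. Thus the number of eigenvalues of $H$ below $x$ lies between the numbers of $\lambda_i'$ below $x-o(1/N)$ and below $x+o(1/N)$, uniformly for $|x-E|\leq L/N$. Since $L$ is arbitrary, $\xi_{N,E}$ converges to $\xi$ in law.
\end{proof}

\end{document}
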